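\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\om{\omega}
\def\tht{\theta}
\def\E{\mathrm{e}}
\def\iu{\mathrm{i}}
\def\di{\,\mathrm{d}}
\def\Odr{\mathcal{O}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\Large Quasi-periodic trigonometric potentials in $\R^d$\\ without absolutely continuous spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
\textbf{Abstract:} We study Schr\"odinger operators in $\R^d$ whose potential is a quasi-periodic trigonometric polynomial. By a theorem of Karpeshina, Parnovski and Shterenberg, the absolutely continuous spectrum of such an operator contains a halfline for almost every choice of the frequencies. We show that in no dimension can this be extended to all frequencies. If the potential consists of three cosines along each coordinate axis, with any nonzero amplitudes and any phases, then for a dense $G_\delta$ set of their frequencies the spectrum is purely singular continuous at all energies, and the spectral measures have Hausdorff dimension zero. The same holds for a large class of analytic potentials.
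\end{quote}

\section{Introduction}

A fast classical particle hardly notices a bounded potential, and one of the oldest questions of spectral theory is to what extent a quantum particle behaves in the same way. In a crystal the analogy works well. The spectrum of a periodic Schr\"odinger operator is absolutely continuous \cite{T}, and in dimensions $d\geqslant2$ it contains a halfline if the potential is smooth, as conjectured by Bethe and Sommerfeld \cite{P}.

For quasi-periodic potentials the question is much harder. On the line, localization may occur near the bottom of the spectrum \cite{FSW}, but an analytic potential with Diophantine frequencies has absolutely continuous spectrum at high energies \cite{DS, El}. In higher dimensions the basic model is
\begin{equation}\label{kps}
-\Delta+\sum_{\xi\in\Z^l,\ |\xi|\leqslant Q}V_\xi\,\E^{\iu(\xi_1\mathbf{k}_1+\dots+\xi_l\mathbf{k}_l)\cdot x}\,,\qquad V_{-\xi}=\overline{V_\xi}\,,\quad \mathbf{k}_1,\dots,\mathbf{k}_l\in\R^d\,.
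\end{equation}
Following the two-dimensional analysis of \cite{KS}, Karpeshina, Parnovski and Shterenberg \cite{KPS} proved that for any coefficients $V_\xi$ and almost all vectors $\mathbf{k}_1,\dots,\mathbf{k}_l$ the absolutely continuous spectrum of (\ref{kps}) contains a halfline. This leaves open whether any frequencies really have to be excluded. The answer is not obvious. The operators with very well approximable frequencies are the closest to periodic ones, and on the line a small analytic potential with two frequencies has some absolutely continuous spectrum whatever their arithmetic properties are \cite{AFK, HY}.

Our purpose is to settle this question. We prove that exceptional frequencies exist in every dimension, and that for them the absolutely continuous spectrum can be \emph{empty}. It is enough to take three cosines of arbitrarily small amplitude along each axis. As far as we know, this is the first example of an analytic quasi-periodic potential in $\R^d$ with purely singular spectrum.

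The mechanism is a tunneling effect, although it occurs far above the maximum of the potential. If the frequencies are nearly commensurate, the potential looks locally like a crystal whose shape changes slowly. Where the energy of the particle falls into a gap of the local crystal, the wave is evanescent; such a stretch acts as a long barrier \cite{Z}. At high energies the gaps are too narrow and move too little to catch most energies. Here the third frequency comes in. It allows us to multiply the period, and thereby the number of gaps, while keeping the distance over which they move.

We consider potentials which are sums of functions of the individual coordinates. The problem is nevertheless not reduced to singularity of the one-dimensional spectra, because a convolution of singular measures can be absolutely continuous. What we need is that the measures corresponding to the $d$ axes concentrate on very small sets at \emph{common} scales. The result is stated in Section~2 as Theorem~\ref{th1}, and Sections~3 and~4 contain its proof.

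We close the introduction with the related work. Purely singular spectrum is known for quasi-periodic operators on the line with a generic, merely continuous, sampling function \cite{DL}. Sums of one-dimensional potentials were used to produce spectra of zero measure for limit-periodic operators in $\R^d$ \cite{DFG} and for quasi-periodic ones on a lattice \cite{HLQZ}. On the one-dimensional lattice Bourgain \cite{B} found point spectrum at small coupling for some pairs of frequencies, and a counterexample of Avila and Jitomirskaya to the existence of absolutely continuous spectrum in that setting is reported in \cite{HWZ}. We also rely on several known ideas. Gaps serve as barriers in the theory of adiabatically perturbed periodic operators \cite{Bu, FK}, and the intersection of the periodic spectra over all phases was studied in \cite{AMS, L}. The passage from large transfer matrices to narrow bands follows \cite{A, DFL}, and the category argument is in the spirit of \cite{S2}.

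\section{Problem setting and the main result}

Put $\T^n:=\R^n/(2\pi\Z)^n$. We call a real-analytic function $v:\T^n\to\R$ \emph{admissible} if $n\geqslant3$ and the Hessian of $v$ is positive definite at every point where $v$ attains its global minimum. There are then finitely many such points. The basic example is
\begin{equation}\label{cos}
v(y)=a_1\cos y_1+a_2\cos y_2+a_3\cos y_3\,,\qquad a_1a_2a_3\ne0\,.
\end{equation}

Let $d\geqslant1$, let $v_j:\T^{n_j}\to\R$, $j=1,\dots,d$, be admissible, and put $\nu:=n_1+\dots+n_d$. Given frequencies $\om=(\om_1,\dots,\om_d)\in\R^\nu$ and phases $\tht=(\tht_1,\dots,\tht_d)\in\T^\nu$, where $\om_j\in\R^{n_j}$ and $\tht_j\in\T^{n_j}$, we consider the self-adjoint operator
\begin{equation}\label{H}
\mathcal{H}(\om,\tht):=-\Delta+\sum_{j=1}^d v_j(\tht_j+\om_jx_j)\quad\text{in}\;\; L_2(\R^d)\,.
\end{equation}
In order to cover at once a prescribed phase and a typical one, we fix an arbitrary Borel probability measure $\m$ on $\T^\nu$; it may be a point mass or the Haar measure. Our main result reads as follows.

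\begin{theorem}\label{th1}
There is a dense $G_\delta$ set $\mathcal{G}\subset\R^\nu$ such that for every $\om\in\mathcal{G}$ and $\m$-almost every $\tht$ the operator $\mathcal{H}(\om,\tht)$ has no eigenvalues and its spectral resolution is carried by a Borel set of Hausdorff dimension zero. In particular, its spectrum is purely singular continuous.
\end{theorem}

The vectors with rationally independent components form a dense $G_\delta$ set as well. Taking the functions (\ref{cos}) and a point mass $\m$ we obtain the following statement about the operators (\ref{kps}) with $l=3d$.

\begin{corollary}\label{cor1}
For any real $a_{jk}\ne0$ and any real $\tht_{jk}$ there is a dense $G_\delta$ set of vectors $(\om_{jk})\in\R^{3d}$ with rationally independent components for which
\begin{equation*}
-\Delta+\sum_{j=1}^d\sum_{k=1}^3a_{jk}\cos(\om_{jk}x_j+\tht_{jk})
\end{equation*}
has purely singular continuous spectrum.
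\end{corollary}

The theorem is optimal in two respects. If one of the one-dimensional summands of (\ref{H}) has some absolutely continuous spectrum, then so has $\mathcal{H}(\om,\tht)$. Hence $\mathcal{G}$ must have Lebesgue measure zero by \cite{DS}, and the assumption $n_j\geqslant3$ cannot be replaced by $n_j\geqslant2$ on even one axis, by \cite{AFK, HY}. On the other hand, all our frequency vectors are parallel to the coordinate axes. We make no claim about vectors $\mathbf{k}_1,\dots,\mathbf{k}_l$ in general position.

\section{Reduction to periodic operators}

In this section we reduce Theorem~\ref{th1} to a density statement which can be verified on periodic potentials, and we prepare the necessary tools from Floquet theory.

For an admissible $v:\T^n\to\R$ and $\om\in\R^n$, $\tht\in\T^n$ we put
\begin{equation*}
h(\om,\tht):=-\frac{d^2}{dx^2}+v(\tht+\om x)\quad\text{in}\;\;L_2(\R)\,.
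\end{equation*}
Fix an orthonormal basis $\{\varphi_k\}_{k\geqslant1}$ in $L_2(\R)$ and denote by $\mu^{\om,\tht}$ the sum of the spectral measures of $h(\om,\tht)$ associated with the vectors $2^{-k/2}\varphi_k$. It is a probability measure. If $(\om,\tht)$ converges, the potentials converge pointwise and remain uniformly bounded, so the operators converge in the strong resolvent sense. Thus $\mu^{\om,\tht}$ depends on $(\om,\tht)$ continuously in the sense of weak convergence.

Let $\mu_j^{\om_j,\tht_j}$ be this measure for $v=v_j$. The spectral measure of $\mathcal{H}(\om,\tht)$ associated with $\varphi_{k_1}\otimes\dots\otimes\varphi_{k_d}$ is the convolution of the one-dimensional ones. Consequently, the spectral projection of $\mathcal{H}(\om,\tht)$ vanishes on every null set of
\begin{equation}\label{conv}
\mu_1^{\om_1,\tht_1}*\dots*\mu_d^{\om_d,\tht_d}\,.
\end{equation}
For $\om\in\R^\nu$ we define a probability measure on $X:=\T^\nu\times\R^d$ by
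\begin{equation*}
P^\om(\mathrm{d}\tht,\mathrm{d}E):=\m(\mathrm{d}\tht)\,\mu_1^{\om_1,\tht_1}(\mathrm{d}E_1)\cdots\mu_d^{\om_d,\tht_d}(\mathrm{d}E_d)\,.
\end{equation*}
By dominated convergence it is weakly continuous in $\om$.

Let $0<s<1$. For $Y\subset\R^d$ we denote by $|Y|_s$ the infimum of $\sum_i(\diam Y_i)^s$ over all countable coverings $\{Y_i\}$ of $Y$. For $U\subset X$ with the sections $U_\tht:=\{E:(\tht,E)\in U\}$ we put $\|U\|_s:=\sup_\tht|U_\tht|_s$. This quantity is subadditive. Finally, let
\begin{equation*}
\mathcal{G}_s:=\big\{\om\in\R^\nu:\ P^\om(U)>1-s\ \text{ for some open } U\subset X \text{ with } \|U\|_s<s\big\}\,.
\end{equation*}
We call a vector $\om\in\R^n$ \emph{commensurate} if $\om=tp$ with $t>0$ and $p\in\Z^n\setminus\{0\}$. Such vectors are dense. For them $h(\om,\tht)$ is periodic, and therefore $\mu^{\om,\tht}$ is absolutely continuous.

\begin{lemma}\label{lm1}
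If every $\mathcal{G}_s$ is dense in $\R^\nu$, then Theorem~\ref{th1} holds.
\end{lemma}
\begin{proof}
The sets $\mathcal{G}_s$ are open, since $\om\mapsto P^\om(U)$ is lower semicontinuous for open $U$. The mass of the largest atom of a probability measure is upper semicontinuous with respect to weak convergence. As the torus is compact, the set $\mathcal{G}'_s$ of those $\om$ for which all atoms of all the measures $\mu_1^{\om_1,\tht_1}$, $\tht_1\in\T^{n_1}$, have mass less than $s$ is open. It is dense, because it contains every $\om$ with commensurate $\om_1$. Let $\mathcal{G}$ be the intersection of all the sets $\mathcal{G}_{2^{-k}}$ and $\mathcal{G}'_{2^{-k}}$, $k\geqslant1$, and let $\om\in\mathcal{G}$.

The first factor in (\ref{conv}) has no atoms, hence the convolution has none and $\mathcal{H}(\om,\tht)$ has no eigenvalues. Next, let $U^k$ be a set provided by the definition of $\mathcal{G}_{2^{-k}}$ and put $Y:=\bigcap_K\bigcup_{k\geqslant K}U^k$. Then $P^\om(Y)=1$, so for $\m$-almost every $\tht$ the product of the measures $\mu_j^{\om_j,\tht_j}$ is carried by $Y_\tht$. If $s\geqslant2^{-K}$, then $|U^k_\tht|_s<2^{-k}$ for all $k\geqslant K$, since the covering sets have diameters less than one. Thus $|Y_\tht|_s=0$ for every $s$, that is, $Y_\tht$ has Hausdorff dimension zero. The same is true of its image under the map $E\mapsto E_1+\dots+E_d$. This image is contained in a Borel set of dimension zero, which carries (\ref{conv}).
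\end{proof}

Let us recall the standard facts about Hill's operator, see \cite{Ea, JM}. Let $\om=tp$ be commensurate. We regard $h(\om,\tht)$ as an operator with the period $T=2\pi/t$. Its spectrum is the union of the bands $[\alpha_m,\beta_m]$, $m\geqslant1$, where
\begin{equation}\label{edges}
\alpha_1<\beta_1\leqslant\alpha_2<\beta_2\leqslant\dots
\end{equation}
are the eigenvalues of the operator
\begin{equation}\label{circle}
-t^2\frac{d^2}{d\tau^2}+v(\tht+p\tau)\quad\text{in}\;\;L_2(\R/4\pi\Z)\,.
\end{equation}
They are continuous in $(t,\tht)$, and the minimax principle gives
\begin{equation}\label{count}
\alpha_m\geqslant\pi^2(m-1)^2T^{-2}-\max|v|\,.
\end{equation}
The family (\ref{circle}) is analytic in $(t,\tht)\in(0,\infty)\times\T^n$. By (\ref{edges}), the eigenvalue $\alpha_1$ and each pair $\{\beta_m,\alpha_{m+1}\}$ are separated from the other eigenvalues. Hence $\alpha_1$ and the symmetric functions
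\begin{equation*}
c_m:=\tfrac12(\beta_m+\alpha_{m+1})\,,\qquad g_m:=(\alpha_{m+1}-\beta_m)^2
\end{equation*}
are real-analytic in $(t,\tht)$, cf.~\cite[Chap.~VII]{K}. If $g_m>0$, then $c_m$ lies outside the spectrum.

Let $N(E;\om,\tht)$ be the integrated density of states and $\gamma(E;\om,\tht)$ the Lyapunov exponent. The function $N$ is nonnegative and nondecreasing in $E$ and equals $m/T$ on $[\beta_m,\alpha_{m+1}]$, while $\gamma$ vanishes on the spectrum. The Floquet exponent
\begin{equation*}
w(E;\om,\tht):=-\gamma(E;\om,\tht)+\iu\pi N(E;\om,\tht)
\end{equation*}
extends to a function $w(z;\om,\tht)$ which is holomorphic for $\IM z>0$ and jointly continuous in $(z,\tht)$ for $\IM z\geqslant0$. It is invariant under the shifts $\tht\mapsto\tht+p\tau$, which only translate the potential.

We need two more facts. The first one is a version of the estimate used in \cite{A, DFL}. By $\Phi_E(x',x)$ we denote the transfer matrix of the equation $-u''+Vu=Eu$ from $x$ to $x'$.

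\begin{lemma}\label{lm2}
Let $V$ be a real continuous potential with a period $L\geqslant1$ and let $F\subset\R$ be compact. Suppose that $\sup_{x,x'}\|\Phi_E(x',x)\|\geqslant K$ for all $E\in F$. Then the intersection of $F$ with any band has Lebesgue measure at most $C/K$, where $C$ depends only on upper bounds for $\max|V|$ and $\max_{E\in F}|E|$.
\end{lemma}
\begin{proof}
For $E$ inside a band there is a solution with $\psi(x+L)=\E^{\iu\kappa}\psi(x)$ and $\IM(\overline\psi\psi')=1$. The real number $\kappa=\kappa(E)$ changes by $\pi$ across the band, and the Feynman--Hellmann formula gives
\begin{equation}\label{FH}
\frac{d\kappa}{dE}=\frac12\int_0^L|\psi|^2\di x\,.
\end{equation}
The fundamental matrix $\Psi(x)$ formed by $\RE\psi$ and $\IM\psi$ has determinant one, so that $\|\Psi^{-1}\|=\|\Psi\|$. Since $\Phi_E(x',x)=\Psi(x')\Psi(x)^{-1}$, for $E\in F$ we get
\begin{equation*}
K\leqslant\sup_x\big(|\psi(x)|^2+|\psi'(x)|^2\big)\leqslant C\sup_x\int_x^{x+1}|\psi|^2\di y\leqslant C\int_0^L|\psi|^2\di y\,.
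\end{equation*}
Here we used the usual local estimate for solutions of the equation and the periodicity of $|\psi|$. It remains to integrate (\ref{FH}) over the part of the band lying in $F$.
\end{proof}

The second fact describes the density of states when the phase drifts slowly along a closed curve. For a commensurate $\om=tp$, a vector $b\in\Z^n$ and a large integer $q$ we put
\begin{equation}\label{omq}
\om^{(q)}:=t\Big(p+\frac bq\Big)=\frac tq\,(qp+b)\,.
\end{equation}
This vector is commensurate, the corresponding period is $qT$, and for $i\in\Z$ we have
\begin{equation}\label{shift}
v\big(\tht+\om^{(q)}(iT+x)\big)=v\Big(\tht+\frac{2\pi i}{q}\,b+\om x+\frac{tx}{q}\,b\Big)\,.
\end{equation}

\begin{lemma}\label{lm3}
For every $\tht$, uniformly for $E$ in compact sets,
\begin{equation*}
\lim_{q\to\infty}N(E;\om^{(q)},\tht)=\widetilde N(E;\tht):=\frac1{2\pi}\int_0^{2\pi}N(E;\om,\tht+b\tau)\di\tau\,.
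\end{equation*}
\end{lemma}
\begin{proof}
Let $\mathcal{N}(E;I)$ be the number of Dirichlet eigenvalues below $E$ on an interval $I$. If $I$ is cut into two intervals, the sum of their counting functions differs from $\mathcal{N}(E;I)$ by at most one. It follows that $\big|\mathcal{N}(E;I)-|I|N(E)\big|\leqslant1$ whenever $|I|$ is a period of the potential.

Fix an integer $k\geqslant1$ and cut $[0,qT]$ into the intervals $I_i=[ikT,(i+1)kT]$, $0\leqslant i<\lfloor q/k\rfloor$, and a remainder shorter than $kT$. By (\ref{shift}), the potential of $h(\om^{(q)},\tht)$ on $I_i$ differs by $\Odr(k/q)$ from that of $h(\om,\tht+2\pi ikb/q)$. The minimax principle and the uniform continuity of $N(\cdot\,;\om,\cdot)$ on compact sets show that for large $q$
\begin{equation*}
\big|\mathcal{N}(E;I_i)-kT\,N(E;\om,\tht+2\pi ikb/q)\big|\leqslant2\,.
\end{equation*}
We sum over $i$ and divide by $qT$. This yields a Riemann sum for $\widetilde N(E;\tht)$, so that $|N(E;\om^{(q)},\tht)-\widetilde N(E;\tht)|\leqslant3/(kT)+o(1)$ as $q\to\infty$, locally uniformly in $E$. Since $k$ is arbitrary, the claim follows.
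\end{proof}

\section{Construction of the barriers}

We now prove that the sets $\mathcal{G}_s$ are dense. We work first with a single admissible function $v$. For a commensurate $\om$ we introduce the open set
\begin{equation*}
A(\om):=\big\{E\in\R:\ E\notin\sigma\big(h(\om,\tht)\big)\ \text{for some}\ \tht\in\T^n\big\}\,.
\end{equation*}
These are the energies for which a slow drift of the phase creates a barrier.

\begin{lemma}\label{lm4}
Let $\om=tp$ be commensurate and let $F\subset A(\om)$ be compact. There are $b\in\Z^n$ and $c,C>0$ with the following property. For all large integers $M$ and all $\tht$, every band of the $MT$-periodic operator $h(\om^{(M)},\tht)$ which meets $F$ has index at most $CM$ and length less than $\E^{-cM}$.
\end{lemma}
\begin{proof}
The bound on the index follows from (\ref{count}). Choose $\varrho>0$ so that the closed $\varrho$-neighborhood $F'$ of $F$ is contained in $A(\om)$.

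Let $E_0\in F'$. For some $\tht_0$ the monodromy matrix of $h(\om,\tht_0)$ at the energy $E_0$ has real eigenvalues $\lambda$, $\lambda^{-1}$ with $|\lambda|>1$. In the corresponding eigenbasis, every sufficiently close matrix maps the cone $\{|y_2|\leqslant|y_1|\}$ into itself and multiplies $|y_1|$ there by at least $(1+|\lambda|)/2$. The transfer matrix over an interval of length $T$ depends continuously on the energy and on the potential in the uniform norm. Hence there is a $\delta>0$ such that for every $k\geqslant1$ and every continuous real $V$ the conditions
\begin{equation}\label{close}
|E-E_0|<\delta\,,\qquad\max_{0\leqslant x\leqslant kT}|V(x)-v(\tht_0+\om x)|<\delta
\end{equation}
imply $\|\Phi_E(kT,0)\|\geqslant\delta\,\E^{\delta k}$. We cover $F'$ by finitely many of the intervals $|E-E_0|<\delta$ and denote by $\delta_*$ the least of the numbers $\delta$ involved.

Take $\eta>0$ so that $|v(y)-v(y')|<\delta_*$ whenever $\dist(y,y')\leqslant3\eta$. Take $b\in\Z^n$ for which the closed curve $\{b\tau:0\leqslant\tau\leqslant2\pi\}$ is $\eta$-dense in $\T^n$, for instance $b=(1,R,\dots,R^{n-1})$ with a large integer $R$. Let $M\geqslant2\pi|b|/\eta$ and put $k:=\lfloor\eta M/(2\pi|b|)\rfloor$.

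Given $\tht\in\T^n$ and $E\in F'$, we pick an interval of the covering which contains $E$, the corresponding $\tht_0$, and an integer $i$ with $\dist(\tht+2\pi ib/M,\tht_0)\leqslant2\eta$. For $0\leqslant x\leqslant kT$ we have $|txb/M|\leqslant\eta$. By (\ref{shift}), the potential of $h(\om^{(M)},\tht)$ translated by $iT$ therefore satisfies (\ref{close}). Its transfer matrix from $iT$ to $(i+k)T$ thus has norm at least $\delta_*\E^{\delta_*k}$. By Lemma~\ref{lm2}, there is a $c>0$ independent of $\tht$ such that for large $M$ each band meets $F'$ in a set of measure less than $\E^{-cM}$. Once $\E^{-cM}<\varrho$, a band which meets $F$ must lie in $F'$, and the lemma follows.
\end{proof}

To reach the energies outside $A(\om)$ we need to know that the spectrum moves with the phase and that sufficiently many gaps are open. Let $r$ be the number of points of global minimum of $v$. Let $t>0$ and let $p\in\Z^n$ be primitive, meaning that its components have no common divisor. We call the pair $(t,p)$ \emph{nondegenerate} if for $\om=tp$
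\begin{itemize}
\item[(i)] $\alpha_1$ is not constant as a function of $\tht$;
\item[(ii)] among any $r$ consecutive indices $m\geqslant1$ there is one for which $g_m$ does not vanish identically in $\tht$.
\end{itemize}
We call a number $t>0$ \emph{regular} if $(t/q,p)$ is nondegenerate for all integers $q\geqslant1$ and all primitive $p$. At the end of the section we will show that all but countably many $t$ are regular.

\begin{lemma}\label{lm5}
Let $\om=tp$ with $t$ regular and $p$ primitive. There are an open set $B\subset\R$ and a vector $b\in\Z^n$ such that $A(\om)\cup B$ has full Lebesgue measure, and for every compact $F\subset B$ the set $F\setminus A(\om^{(q)})$ is at most countable for all large $q$.
\end{lemma}
\begin{proof}
If $w(z;\om,\tht)$ were independent of $\tht$ for all $z$ with $\IM z>0$, the same would hold for $N$ and hence for the spectrum, contrary to (i). So for some $z_0$ with $\IM z_0>0$ the function $w(z_0;\om,\cdot)$ has a nonzero Fourier coefficient with an index $\xi\in\Z^n\setminus\{0\}$. The invariance of $w$ under shifts along $p$ gives $\xi\cdot p=0$.

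The lattice $\{y\in\Z^n:\xi\cdot y=0\}$ has rank $n-1\geqslant2$; this is where three frequencies are needed. We extend $p$ to a basis of this lattice and take for $b$ another vector of the basis. All the vectors $qp+b$ are then primitive. Since $t$ is regular, the pairs $(t/q,qp+b)$ appearing in (\ref{omq}) are nondegenerate. Put
\begin{equation*}
\widetilde w(z;\tht):=\frac1{2\pi}\int_0^{2\pi}w(z;\om,\tht+b\tau)\di\tau\,.
\end{equation*}
As $\xi\cdot b=0$, the averaging preserves the Fourier coefficient with the index $\xi$. Hence there are $\tht^-,\tht^+$ with $\widetilde w(z_0;\tht^-)\ne\widetilde w(z_0;\tht^+)$.

Denote by $c_m^q(\tht)$ and $g_m^q(\tht)$ the functions $c_m$ and $g_m$ corresponding to $\om^{(q)}$. The zero set of a nontrivial analytic function has measure zero. After a small change of $\tht^-$ we may therefore assume that $g_m^q(\tht^-)>0$ for all $m,q$ such that $g_m^q\not\equiv0$. We define
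\begin{equation*}
B:=\big\{E\in\R:\ \widetilde N(E;\tht^-)\ne\widetilde N(E;\tht^+)\big\}\,,
\end{equation*}
with $\widetilde N$ from Lemma~\ref{lm3}. This set is open. The function $D(z):=\widetilde w(z;\tht^+)-\widetilde w(z;\tht^-)$ is holomorphic in the upper halfplane, continuous up to the real axis, and not identically zero. By the boundary uniqueness theorem \cite{Ko} its real zeros form a set of measure zero. If $E\notin A(\om)$, then $\gamma(E;\om,\tht)=0$ for all $\tht$, so $\RE D(E)=0$. If $E\notin B$, then $\IM D(E)=0$. Thus $A(\om)\cup B$ has full measure.

Let $F\subset B$ be compact. By Lemma~\ref{lm3}, for all large $q$ we have
\begin{equation*}
\big|N(E;\om^{(q)},\tht^+)-N(E;\om^{(q)},\tht^-)\big|>\frac{r+1}{qT}\quad\text{for all}\;\;E\in F\,.
\end{equation*}
Fix such a $q$ and a straight segment $J$ joining $\tht^-$ to $\tht^+$. Let $E\in F$. By (ii), there is an $m\geqslant1$ with $g_m^q\not\equiv0$ such that $m/(qT)$ lies strictly between the two values $N(E;\om^{(q)},\tht^\pm)$. The density of states is monotone in the energy and equals $m/(qT)$ at $c_m^q$. Hence $E-c_m^q(\tht^+)$ and $E-c_m^q(\tht^-)$ have opposite signs, and $E=c_m^q(\tht)$ for some $\tht\in J$. If $g_m^q(\tht)>0$, then $E\in A(\om^{(q)})$. The function $g_m^q$ is analytic and positive at $\tht^-$, so it has only finitely many zeros on $J$. Each index $m$ therefore accounts for finitely many points of $F\setminus A(\om^{(q)})$.
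\end{proof}

We return to the operator (\ref{H}) and write $A_j$, $B_j$ for the above sets in the case $v=v_j$. Fix $s\in(0,1)$ and a nonempty open set $\Omega\subset\R^\nu$, and put
\begin{equation*}
S:=\sup\big\{P^\om(U):\ \om\in\Omega,\ U\subset X\ \text{open},\ \|U\|_s<s\big\}\,.
\end{equation*}
To prove that $\mathcal{G}_s$ is dense it suffices to show that $S=1$. We do so by capturing a fixed fraction of the mass which a given $U$ misses.

Let $\varepsilon>0$. There are $\om\in\Omega$, an open $U$ with $\|U\|_s<s$, and a continuous function $f:X\to[0,1]$ vanishing outside $U$, such that
\begin{equation}\label{f}
\int_Xf\di P^\om>S-\varepsilon\,.
\end{equation}
This inequality is stable under small changes of $\om$. Since regular numbers are dense, we may assume that each $\om_j$ satisfies the hypothesis of Lemma~\ref{lm5} for $v_j$. The measure $(1-f)P^\om$ has mass at least $1-S$. The measures $\mu_j^{\om_j,\tht_j}$ are absolutely continuous, so by Lemma~\ref{lm5} this mass is carried by the union of the $2^d$ open sets
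\begin{equation*}
\T^\nu\times D_1\times\dots\times D_d\,,\qquad D_j\in\{A_j(\om_j),B_j\}\,.
\end{equation*}
We select one of them with mass at least $2^{-d}(1-S)$. Then there are compact sets $F_j\subset D_j$ and a continuous function $\chi:\R^d\to[0,1]$ supported in $F_1\times\dots\times F_d$ such that
\begin{equation}\label{chi}
\int_X\chi(E)\,(1-f)\di P^\om>2^{-d}(1-S)-\varepsilon\,.
\end{equation}

For every $j$ for which $B_j$ was selected we replace $\om_j$ by the vector $\om_j^{(q)}$ of Lemma~\ref{lm5}. If $q$ is large, the new $\om$ still belongs to $\Omega$ and satisfies (\ref{f}) and (\ref{chi}). All its components are commensurate, and all the sets $F_j\setminus A_j(\om_j)$ are now at most countable, hence null for the measures $\mu_j^{\om_j,\tht_j}$. We multiply $\chi$ by continuous cut-off functions of the variables $E_j$ with compact supports in $A_j(\om_j)$. By monotone convergence this can be done so that (\ref{chi}) is preserved. Thus we may assume that $F_j\subset A_j(\om_j)$ for all $j$.

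Now we apply Lemma~\ref{lm4} on every axis \emph{with the same} $M$, taking common constants $c$, $C$, and put $\om':=(\om_1^{(M)},\dots,\om_d^{(M)})$. For large $M$ this vector belongs to $\Omega$ and satisfies (\ref{f}) and (\ref{chi}). Let $\alpha_{j,m}(\tht_j)$ be the lower band edges of the resulting periodic operator on the $j$-th axis. They are continuous in $\tht_j$, so the set
\begin{equation*}
U':=\Big\{(\tht,E)\in X:\ \min_{m\leqslant CM}|E_j-\alpha_{j,m}(\tht_j)|<\E^{-cM}\ \text{for}\ j=1,\dots,d\Big\}
\end{equation*}
is open. Each of its sections is a union of at most $(CM)^d$ cubes, and
\begin{equation*}
\|U'\|_s\leqslant(CM)^d\big(2\sqrt d\,\E^{-cM}\big)^s\to0\quad\text{as}\;\;M\to\infty\,.
\end{equation*}
Hence $\|U\cup U'\|_s<s$ for large $M$.

At $P^{\om'}$-almost every point, each $E_j$ lies in the spectrum of the $j$-th operator. If moreover $\chi(E)\ne0$, then $E_j\in F_j$, and the point belongs to $U'$ by Lemma~\ref{lm4}. The indicator of $U\cup U'$ is therefore at least $f+\chi\,(1-f)$ almost everywhere. Adding (\ref{f}) and (\ref{chi}) we get
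\begin{equation*}
S\geqslant P^{\om'}(U\cup U')>S+2^{-d}(1-S)-2\varepsilon\,.
\end{equation*}
As $\varepsilon$ is arbitrary, $S=1$.

We still owe the proof that all but countably many $t$ are regular. Since there are countably many $p$ and $q$, this follows from the next two lemmata. In both of them analyticity in $t$ lets us check the required property in the semiclassical limit $t\to0$. We use the harmonic approximation \cite{S1, HS} in the following form. Let $W$ be a smooth real function on a circle whose points of global minimum $\tau_i$ are all nondegenerate. Then the $k$-th eigenvalue of $-t^2d^2/d\tau^2+W$ equals $\min W+t\,e_k+o(t)$ as $t\to0$, where $e_1\leqslant e_2\leqslant\dots$ lists with multiplicity the numbers
\begin{equation}\label{osc}
(2\ell+1)\sqrt{W''(\tau_i)/2}\,,\qquad \ell=0,1,2,\dots
\end{equation}
We fix a primitive $p$ and a point $\tht_*$ of global minimum of $v$, and put $W(\tau):=v(\tht_*+p\tau)$. The map $\tau\mapsto\tht_*+p\tau$ is injective on $\R/2\pi\Z$. Hence $W$ has at most $r$ points of global minimum per period $2\pi$. They are nondegenerate because $v$ is admissible, and $\min W=\min v$.

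\begin{lemma}\label{lm6}
Condition \emph{(i)} holds for all but countably many $t>0$.
\end{lemma}
\begin{proof}
The closed curves in the direction $p$ through the $r$ minimum points do not cover $\T^n$. Take $\tht'$ outside them. Then $\alpha_1(t,\tht')\geqslant\min_\tau v(\tht'+p\tau)>\min v$ for all $t$, whereas $\alpha_1(t,\tht_*)\to\min v$ as $t\to0$. The analytic function $t\mapsto\alpha_1(t,\tht')-\alpha_1(t,\tht_*)$ is thus not identically zero on $(0,\infty)$, and it has at most countably many zeros.
\end{proof}

\begin{lemma}\label{lm7}
Condition \emph{(ii)} holds for all but countably many $t>0$.
\end{lemma}
\begin{proof}
Let $e_1\leqslant e_2\leqslant\dots$ be the numbers (\ref{osc}) generated by the minima of $W$ on $\R/2\pi\Z$. On the circle $\R/4\pi\Z$ of (\ref{circle}) every minimum occurs twice. In view of (\ref{edges}), both $\alpha_m(t,\tht_*)$ and $\beta_m(t,\tht_*)$ are then equal to $\min v+t\,e_m+o(t)$, and so
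\begin{equation*}
g_m(t,\tht_*)=t^2(e_{m+1}-e_m)^2+o(t^2)\quad\text{as}\;\;t\to0\,.
\end{equation*}
The numbers (\ref{osc}) coming from one minimum are distinct, so no value occurs in the sequence $\{e_m\}$ more than $r$ times. Among any $r$ consecutive indices there is therefore one with $e_m<e_{m+1}$. For each such index the analytic function $t\mapsto g_m(t,\tht_*)$ is not identically zero and has at most countably many zeros. Condition (ii) holds for every $t$ outside the union of these zero sets.
\end{proof}

The sets $\mathcal{G}_s$ are thus dense, and by Lemma~\ref{lm1} the proof of Theorem~\ref{th1} is complete.

\end{document}
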